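# A wrapped Cauchy copula in arbitrary dimension and its characterization

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper constructs a wrapped Cauchy copula for any number $d$ of angles. Its density is an explicit expression in two determinants. The resulting family is closed under both marginalization and conditioning, and the distribution of each angle given any set of the others is wrapped Cauchy. The cases $d=2,3$ are the known bivariate and trivariate wrapped Cauchy models, whose extension to higher dimensions had been left open. The local maxima of the copula density form a single circle, and both density evaluation and exact simulation take $O(d^2)$ operations. The construction is also shown to be forced. In every distribution with such conditionals and no independent pair, the pairwise dependence coefficients have the form $\pm e^{-|t_j-t_k|}$. Up to transformations of the marginals, the proposed family is the only one that is consistent under marginalization and is defined for all distinct values of the $t_j$.

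## 1 Introduction

Several angles are often recorded together, as with the conformational angles of a protein or wind directions at successive times. Such observations lie on a hypertorus, where the multivariate normal distribution has no obvious counterpart; see Mardia and Jupp (1999) and Pewsey and García-Portugués (2021). One would like a model with an explicit normalizing constant whose marginal and conditional distributions stay within the model.

For two or three angles, the wrapped Cauchy distribution provides such a model. Kato (2009) studied a bivariate copula of the type of Wehrly and Johnson (1980), and Kato and Pewsey (2015) derived from it a distribution whose marginals and conditionals are all wrapped Cauchy. Kato et al. (2024) found a trivariate copula with the same property. They describe an extension to $d$ angles as "natural albeit highly challenging" and suggest a candidate whose normalizing constant is unknown.

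The models available in general dimension give up part of this tractability. The multivariate von Mises distribution (Mardia et al., 2008) has an intractable constant and is not closed under marginalization. The one-factor copulas of Jones et al. (2015), evaluated in closed form by Carrière et al. (2026), are closed under marginalization, but their wrapped Cauchy version does not have wrapped Cauchy conditionals. The Gaussian copula (Lagona and Mingione, 2024) is not continuous across the points at which the circles are cut. The toroidal projected normal (TPN) distribution of Kato, Mastrantonio and Ishikawa (2025) is closed under marginalization and has a parameter for each pair. However, its density is a $d$-fold integral, and the modes of its copula case were identified under sign conditions on the parameters.

In this paper we solve the extension problem in every dimension. We give a copula with an elementary density, prove that the associated family is closed under marginalization and conditioning, and determine all local maxima of the copula density. We then prove converse results. The family has $d-1$ dependence parameters, fewer than the TPN, and this is unavoidable: no distribution with wrapped Cauchy conditionals and dependent pairs has a richer pairwise structure. Moreover, the family is the only extension of the trivariate copula that is closed under marginalization and conditioning.

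Several tools are borrowed. The half-angle representation is discussed by Kent (2023). The determinant reduction is one step of the Schur algorithm for Cauchy-like matrices (Kailath and Sayed, 1995). The associated transformation of two angles is a form of polygon recutting (Adler, 1993); see Sasada and Uozumi (2024) for independence properties of related Yang–Baxter maps. The deformation used to study the modes is the usual time evolution of soliton determinants. All proofs are given in the Supplementary Material.

## 2 A Family of Wrapped Cauchy Distributions on the Hypertorus

### 2.1 Idea behind the construction

Densities on $[-\pi,\pi)^d$ are taken with respect to the uniform probability measure, angles are read modulo $2\pi$, and $z_j=e^{i\theta_j}$. The wrapped Cauchy densities, including the uniform one, are
$$P_a(z)=\frac{1-|a|^2}{|z-a|^2}\qquad(|a|<1).$$

Represent an angle by $x(\theta)=\{\cos(\theta/2),\sin(\theta/2)\}^\top$, which is defined up to sign. An invertible real $2\times2$ matrix $B$ induces a map $\theta\mapsto\theta'$ through $x(\theta')=\pm Bx(\theta)/\|Bx(\theta)\|$, with
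$$\left|\frac{d\theta'}{d\theta}\right|=\frac{|\det B|}{\|Bx(\theta)\|^2}.\tag{1}$$
We call this a *Möbius map*. It is *direct* if $\det B>0$, in which case it is an ordinary Möbius transformation of the circle. Otherwise it is *indirect*, and is such a transformation composed with the reflection $\theta\mapsto-\theta$. The wrapped Cauchy distributions are exactly the images of the uniform distribution under Möbius maps (McCullagh, 1996).

With $\rho=e^{-|t_1-t_2|}$ and $k=\operatorname{sech}\{(t_1-t_2)/2\}$, the bivariate wrapped Cauchy copula can be written as
$$P_\rho(z_1\bar z_2)=\frac{(1-k^2)^{1/2}}{1-k^2\cos^2\{(\theta_1-\theta_2)/2\}}.\tag{2}$$
Both $1-k^2$ and the denominator are $2\times2$ determinants. Our proposal replaces them by $d\times d$ determinants.

### 2.2 Definition and basic properties

**Definition 1.** Let $t=(t_1,\ldots,t_d)$ have distinct real entries, and define $d\times d$ matrices by
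$$K_{jk}=\operatorname{sech}\frac{t_j-t_k}{2},\qquad C_{jk}(\theta)=\cos\frac{\theta_j-\theta_k}{2}.$$
The *$d$-variate wrapped Cauchy copula* has density
$$c_t(\theta)=\frac{(\det K)^{1/2}}{\det\{K\circ C(\theta)\}},\tag{3}$$
where $\circ$ is the entrywise product. We denote by $\mathcal W_d$ the family of distributions of $\{M_1(\Theta_1),\ldots,M_d(\Theta_d)\}$, where $\Theta$ has a density (3) and $M_1,\ldots,M_d$ are Möbius maps.

Adding $2\pi$ to $\theta_j$ multiplies a row and the corresponding column of $C(\theta)$ by $-1$, so (3) is periodic. Throughout, $\rho_{jk}=e^{-|t_j-t_k|}$.

**Theorem 1.** *The function (3) is a positive, real-analytic probability density, and $(\det K)^{1/2}=\prod_{j<k}\tanh(|t_j-t_k|/2)$. If $\theta_k'$ is defined by*
$$\tan\frac{\theta_k'-\theta_1}{2}=\coth\frac{t_k-t_1}{2}\,\tan\frac{\theta_k-\theta_1}{2}\qquad(k=2,\ldots,d),\tag{4}$$
*then*
$$c_t(\theta)=c_{(t_2,\ldots,t_d)}(\theta_2',\ldots,\theta_d')\prod_{k=2}^dP_{\rho_{1k}}(z_k\bar z_1).\tag{5}$$

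**Theorem 2.** *Let $\Theta$ have density $c_t$, and let $S$ be a proper subset of $\{1,\ldots,d\}$.*

*(i) The subvector $\Theta_S$ has density $c_{t_S}$. In particular, each $\Theta_j$ is uniform and each pair has density $P_{\rho_{jk}}(z_j\bar z_k)$.*

*(ii) There are Möbius maps $M_{k|S}$, depending only on $\theta_S$, $t_S$ and $t_k$, such that, given $\Theta_S=\theta_S$, the vector $\{M_{k|S}(\Theta_k)\}_{k\notin S}$ has density $c_{t_{S^c}}$. The map $M_{k|S}$ is indirect if and only if an odd number of $j\in S$ satisfy $t_j>t_k$.*

*Consequently the families $\mathcal W_d$ are closed under marginalization and conditioning, and each angle given any set of the others is wrapped Cauchy.*

If $M_j^{-1}$ is induced by $B_j$ and $y_j=B_jx(\theta_j)$, then by (1) the corresponding member of $\mathcal W_d$ has density
$$\frac{(\det K)^{1/2}\prod_j|\det B_j|}{\det[K_{jk}\,y_j^\top y_k]}.\tag{6}$$

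By (2), $\mathcal W_2$ consists of the dependent members of the six-parameter family of Kato and Pewsey (2015). For $d=3$, put $\lambda_j=e^{t_j}$ and
$$p=\phi_1z_1+\phi_2z_2+\phi_3z_3,\qquad \phi_1=\lambda_1(\lambda_2^2-\lambda_3^2),\quad\phi_2=\lambda_2(\lambda_3^2-\lambda_1^2),\quad\phi_3=\lambda_3(\lambda_1^2-\lambda_2^2).\tag{7}$$
The trivariate copulas of Kato et al. (2024) are the densities proportional to $|a_1z_1+a_2z_2+a_3z_3|^{-2}$, where the $a_j$ are nonzero reals and one $|a_j|$ exceeds the sum of the other two.

**Theorem 3.** *For $d=3$, $c_t=\prod_{j<k}|\lambda_j^2-\lambda_k^2|\big/|p|^2$. Up to rotations of coordinates by $\pi$, these are exactly the trivariate copulas of Kato et al. (2024).*

Already for $d=4$, the reciprocal of (3) contains terms such as $\cos(\theta_1+\theta_2-\theta_3-\theta_4)$. These are absent from the candidate of Kato et al. (2024), which involves only the functions $\cos(\theta_j-\theta_k)$.

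The modes can be determined without any condition on the parameter.

**Theorem 4.** *The local maxima of $c_t$ are exactly the points with $\theta_1=\cdots=\theta_d$. At these points $c_t=(\det K)^{-1/2}$.*

### 2.3 Extensions

Arbitrary marginals are introduced as in Jones et al. (2015). Let $f_j$ be circular densities, let $F_j(\theta)=\int_0^\theta f_j(u)\,du$, and let $\delta_j=\pm1$. Then
$$c_t\{\delta_1F_1(\theta_1-\mu_1),\ldots,\delta_dF_d(\theta_d-\mu_d)\}\prod_{j=1}^df_j(\theta_j-\mu_j)$$
is a density with marginals $f_j(\theta_j-\mu_j)$, and all of its marginal and conditional densities are explicit. If each $f_j$ is largest at zero, Theorem 4 shows that $\mu$ is a global mode. We make no claim about other local maxima in this case.

The construction also applies to axial data. For unit vectors $x_1,\ldots,x_d\in\mathbb R^n$, the function $(\det K)^{1/2}\det[K_{jk}x_j^\top x_k]^{-n/2}$ is a density with respect to the uniform distribution. It is closed under marginalization, and each vector given any set of the others is angular central Gaussian; see §S2.

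## 3 Coefficients of Correlation

We first name the property that distinguishes the family.

**Definition 2.** A positive continuous density on the hypertorus is *totally Cauchy* if the conditional density of $\Theta_j$ given $\Theta_S=\theta_S$ is wrapped Cauchy for every $j$, every possibly empty set $S\not\ni j$, and every $\theta_S$.

This property is preserved by marginalization, conditioning and coordinatewise Möbius maps. It fails for a Markov chain with wrapped Cauchy transitions, although such a chain can have the same bivariate marginals as $c_t$. In the chain, the density of a state given its two neighbours is proportional to a product of two wrapped Cauchy densities.

**Lemma 1.** *A bivariate totally Cauchy density with uniform marginals is $P_a(z_1\bar z_2)$ or $P_a(z_1z_2)$ for some $|a|<1$.*

We define the *dependence coefficient* $\gamma$ to be $|a|$ in the first case and $-|a|$ in the second. This is the correlation coefficient of Rivest (1982) for these densities. For a general totally Cauchy pair, $\gamma$ is computed after making the marginals uniform by direct Möbius maps, which are unique up to rotation. It vanishes exactly under independence, and it changes sign when one angle is reflected.

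Write $\gamma_{jk}$ for the coefficient of $(\Theta_j,\Theta_k)$, and $\gamma_{jk|S}$ for its coefficient given $\Theta_S=\theta_S$. Theorem 2 gives the following.

**Corollary 1.** *Under $c_t$, $\gamma_{jk|S}=(-1)^m\rho_{jk}$, where $m$ is the number of $l\in S$ for which $t_l$ lies between $t_j$ and $t_k$.*

Thus $t_j$ acts as the position of the $j$th angle on a line, and the distance $|t_j-t_k|$ determines both the marginal and the partial strength of dependence. Independence and perfect dependence are the limits of large and small distance. Negative dependence is obtained by reflection.

## 4 Characterization of the Proposed Family

Our first result shows that the one-dimensional arrangement of the parameters is a consequence of Definition 2 alone.

**Theorem 5.** *Let $\Theta$ be totally Cauchy. Then "$j=k$ or $\gamma_{jk}\ne0$" is an equivalence relation. Within each class there are distinct reals $t_j$ such that, after coordinatewise Möbius maps, every pair has density $c_{(t_j,t_k)}$. In particular, within a class,*
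$$\gamma_{jk}=\delta_j\delta_k\,e^{-|t_j-t_k|}\qquad\text{for some signs }\delta_j.$$

Hence no totally Cauchy model with $d\ge3$ has a freely varying coefficient for each pair, and $\mathcal W_d$ attains every possible pattern with no independent pair. The next result identifies the joint distribution. Its condition (b) is a weak form of the simplifying assumption for vine copulas (Stöber et al., 2013).

**Theorem 6.** *For a totally Cauchy distribution with no independent pair, the following are equivalent:*

*(a) it belongs to $\mathcal W_d$;*

*(b) no $|\gamma_{jk|S}|$ depends on $\theta_S$;*

*(c) the distribution of any three angles, given any possibly empty set of the others, is a trivariate copula of Kato et al. (2024) up to coordinatewise Möbius maps.*

In a fixed dimension, some condition beyond Definition 2 is needed; §S6 gives trivariate examples. None is needed for a family that is defined for all parameter values.

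**Theorem 7.** *Suppose that a totally Cauchy density $f_T$ is given for every finite $T\subset\mathbb R$, that these densities are consistent under marginalization, and that $f_{\{s,t\}}=c_{(s,t)}$ for all $s\neq t$. Then $f_T=c_T$ for every $T$.*

Equivalently, there is exactly one circular process on $\mathbb R$, up to its finite-dimensional distributions, that has these bivariate marginals and is totally Cauchy.

## 5 Simulation and Estimation

**Random variates.** Draw independent uniform angles $U_1,\ldots,U_d$ and set $\Theta_k=U_k$. For $j=d-1,\ldots,1$ in turn, replace each $\Theta_k$ with $k>j$ by
$$U_j+2\arctan\left\{\tanh\frac{t_k-t_j}{2}\,\tan\frac{\Theta_k-U_j}{2}\right\}.$$
This inverts (4), so the output has density $c_t$. Conditional samples are obtained by simulating from $c_{t_{S^c}}$ and applying the maps $M_{k|S}^{-1}$.

**Likelihood.** Iterating (5) evaluates the density as a product of $d(d-1)/2$ wrapped Cauchy factors. Missing angles are handled exactly by deleting rows and columns in (3) or (6). Bayesian estimation therefore needs neither latent variables nor a positive-definiteness constraint.

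**Identifiability.** The distances $|t_j-t_k|=-\log\rho_{jk}$ determine $t$ up to translation and a change of sign, and both operations leave (3) unchanged. For $n$ independent observations from $c_t$, the sample mean of $\cos(\Theta_j-\Theta_k)$ is unbiased for $\rho_{jk}$, with variance $(1-\rho_{jk}^2)/(2n)$.

## Supplementary Material

### S1 Proof of Theorem 1

We use induction on $d$; for $d=1$, $c_t=1$. Put $x_j=x(\theta_j)$, so that $C_{jk}=x_j^\top x_k$. For $k\ge2$ define
$$b_k=\tanh\frac{t_k-t_1}{2}\neq0,\qquad B_k=I-(1-b_k)x_1x_1^\top,\qquad y_k=B_kx_k.$$
The matrix $B_k$ multiplies the component along $x_1$ by $b_k$ and fixes the orthogonal component. Hence $\det B_k=b_k$, the map induced by $B_k$ is (4), and
$$y_j^\top y_k=x_j^\top x_k-(1-b_jb_k)(x_j^\top x_1)(x_1^\top x_k).$$
The identity $1-\tanh u\tanh v=\cosh(u-v)/(\cosh u\cosh v)$ gives $K_{jk}(1-b_jb_k)=K_{j1}K_{1k}$. The Schur complement of the $(1,1)$ entry of $K\circ C(\theta)$ therefore has entries
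$$K_{jk}x_j^\top x_k-K_{j1}K_{1k}(x_j^\top x_1)(x_1^\top x_k)=K_{jk}\,y_j^\top y_k.$$

Let $K'$ be the matrix associated with $t'=(t_2,\ldots,t_d)$. By induction, $K\circ C(\theta)$ is positive definite, and
$$\det\{K\circ C(\theta)\}=\det\{K'\circ C(\theta')\}\prod_{k\ge2}\|y_k\|^2.$$
At $\theta=0$ this reads $\det K=\det K'\prod_kb_k^2$, which proves the product formula. Dividing and using (1), we obtain
$$c_t(\theta)=c_{t'}(\theta')\prod_{k\ge2}\frac{|b_k|}{\|y_k\|^2}=c_{t'}(\theta')\prod_{k\ge2}\left|\frac{\partial\theta_k'}{\partial\theta_k}\right|.\tag{S1}$$
For $d=2$, (S1) and (2) show that the $k$th factor is $P_{\rho_{1k}}(z_k\bar z_1)$, which proves (5). For fixed $\theta_1$, (S1) is a change of variables, so its integral over $\theta_2,\ldots,\theta_d$ equals one. Positivity and analyticity follow from positive definiteness. ∎

### S2 Proof of Theorem 2

Formula (3) is invariant under simultaneous permutations of $t$ and $\theta$. For (i), it is therefore enough to integrate out $\theta_d$. In (S1), this variable enters only through $\theta_d'$ and its Jacobian. By induction, the integral is
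$$c_{(t_2,\ldots,t_{d-1})}(\theta_2',\ldots,\theta_{d-1}')\prod_{k=2}^{d-1}\left|\frac{\partial\theta_k'}{\partial\theta_k}\right|,$$
with the first factor equal to one if $d=2$. By (S1) in dimension $d-1$, this is $c_{(t_1,\ldots,t_{d-1})}$.

Equation (S1) also says that, given $\Theta_1=\theta_1$, the vector $\Theta'$ has density $c_{t'}$. The map (4) is indirect exactly when $t_1>t_k$. Applying this once for each element of $S$ proves (ii). The last assertion follows because Möbius maps form a group. ∎

For unit vectors in $\mathbb R^n$ the same Schur complement identity holds, and $x\mapsto Bx/\|Bx\|$ has Jacobian $|\det B|/\|Bx\|^n$. Thus (S1) holds with $\|y_k\|^n$ in place of $\|y_k\|^2$, and the same proofs give the statement in §2.3.

### S3 Proof of Theorem 3

Write $\theta_{jk}=\theta_j-\theta_k$ and $\Pi=\prod_{j<k}(\lambda_j+\lambda_k)$. We have $K_{jk}=2(\lambda_j\lambda_k)^{1/2}/(\lambda_j+\lambda_k)$ and $4\prod_{j<k}\cos(\theta_{jk}/2)=1+\sum_{j<k}\cos\theta_{jk}$. Hence $\det(K\circ C)$ is a constant plus a linear combination of the $\cos\theta_{jk}$. The coefficient of $\cos\theta_{12}$ is
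$$\tfrac12(K_{12}K_{13}K_{23}-K_{12}^2)=2\phi_1\phi_2/\Pi^2,$$
and similarly for the other pairs. At $\theta=0$, both $\det(K\circ C)$ and $|p|^2/\Pi^2$ equal $\prod_{j<k}(\lambda_j-\lambda_k)^2/\Pi^2$. These two functions therefore coincide, which gives the formula for $c_t$.

After relabelling and rescaling, we may take $\lambda=(\tanh u,1,\coth v)$ with $u,v>0$. Direct substitution gives
$$\frac{|\phi_1|+|\phi_3|}{|\phi_2|}=\tanh(u+v),\qquad\frac{|\phi_1|-|\phi_3|}{|\phi_2|}=\tanh(u-v).$$
So $(|\phi_1/\phi_2|,|\phi_3/\phi_2|)$ ranges over exactly the positive pairs with sum less than one. Signs are adjusted by rotations by $\pi$. ∎

### S4 Proof of Theorem 4

For nonzero vectors $x_j$ representing the angles, let $G=[x_j^\top x_k/(\lambda_j+\lambda_k)]$, where $\lambda_j=e^{t_j}$. Then $G$ is positive definite and
$$\log c_t=\text{constant}-\log\det G+\sum_j\log\|x_j\|^2.$$

Fix a local maximum, represented by unit vectors $x_j$. Put
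$$X=(x_1,\ldots,x_d),\qquad H=X^\top X,\qquad \Lambda=\operatorname{diag}(\lambda_j),\qquad E=XG^{-1}X^\top.$$
Let $\sigma$ be a symmetric $2\times2$ matrix with eigenvalues $1$ and $-1$ that commutes with $E$. Consider the path $x_j(\varepsilon)=\exp(\varepsilon\lambda_j\sigma)x_j$. At $\varepsilon=0$,
$$\dot G=X^\top\sigma X,\qquad\ddot G=\Lambda H+H\Lambda.$$
Since $H=\Lambda G+G\Lambda$, we have $G^{-1}HG^{-1}=G^{-1}\Lambda+\Lambda G^{-1}$. It follows that $\operatorname{tr}(G^{-1}\ddot G)=\operatorname{tr}(G^{-1}HG^{-1}H)=\operatorname{tr}(E^2)$, and so
$$\frac{d^2}{d\varepsilon^2}\log\det G=\operatorname{tr}(E^2)-\operatorname{tr}(\sigma E\sigma E)=0.$$
With $s_j=x_j^\top\sigma x_j$, we also have $\|x_j(\varepsilon)\|^2=\cosh(2\lambda_j\varepsilon)+s_j\sinh(2\lambda_j\varepsilon)$. Thus, at $\varepsilon=0$,
$$\frac{d^2}{d\varepsilon^2}\log c_t=4\sum_j\lambda_j^2(1-s_j^2).$$
At a local maximum this cannot be positive, so every $x_j$ is an eigenvector of $\sigma$.

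Suppose that both eigenvalues occur. Then $G$ is block diagonal. Rotating the vectors of one block by a small common angle leaves the diagonal blocks unchanged and makes the off-diagonal block nonzero. By Fischer's determinant inequality, $\det G$ strictly decreases, which contradicts local maximality.

Hence all the angles are equal. On this set $C$ has all entries equal to one, up to the signs noted after Definition 1, and $c_t=(\det K)^{-1/2}$. As a global maximum exists, every point of the set is one. ∎

### S5 Proof of Lemma 1

Let $\xi(\theta)=(1,\cos\theta,\sin\theta)^\top$ and $J=\operatorname{diag}(1,-1,-1)$. A positive function is proportional to a wrapped Cauchy density exactly when its reciprocal has the form $h^\top\xi(\theta)$. Its mean is then $(h^\top Jh)^{-1/2}$. Interpolating at three points in each variable shows that the reciprocal of any totally Cauchy density is a trigonometric polynomial of degree at most one in each angle.

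In the bivariate case, write $1/f=\xi(\theta_1)^\top M\xi(\theta_2)$ and $e=(1,0,0)^\top$. A quadratic form vanishing at every $\xi(\theta)$ is a multiple of $J$. Uniformity of the marginals therefore gives
$$M^\top JM=ee^\top+\mu J,\qquad MJM^\top=ee^\top+\mu'J.$$
Multiplying by $J$ and taking traces yields $\mu=\mu'$. Evaluating $MJM^\top JM$ by each identity then yields $ee^\top M=Mee^\top$. Hence $M=\operatorname{diag}(m,N)$ with $N^\top N=\mu I$, so that
$$1/f=m+\mu^{1/2}\cos(\theta_1\mp\theta_2-\psi)$$
for some $\psi$. ∎

### S6 Two auxiliary lemmas

For a polynomial $q$ with partial degrees $n_j$, write $\tilde q(z)=\prod_jz_j^{n_j}\,\overline{q(1/\bar z_1,1/\bar z_2,\ldots)}$. On the torus, $|\tilde q|=|q|$.

**Lemma 2.** *Suppose that a totally Cauchy density is proportional to $|r_{00}+r_{10}z_1+r_{01}z_2+r_{11}z_1z_2|^{-2}$. Then*
$$\frac{\gamma}{1+\gamma^2}=\frac{|r_{00}r_{11}-r_{10}r_{01}|}{|r_{10}|^2+|r_{01}|^2-|r_{00}|^2-|r_{11}|^2}.$$

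*Proof.* Let $r$ denote the polynomial and $R=[r_{jk}]$. Direct Möbius maps of the coordinates, together with their Jacobians, replace $R$ by $U_1^\top RU_2$ with $U_1,U_2\in SU(1,1)$. This preserves $\det R$. It also preserves the denominator, which is $-\operatorname{tr}(J_2RJ_2R^*)$ for $J_2=\operatorname{diag}(1,-1)$. We may therefore assume that the marginals are uniform.

By Lemma 1 and unique factorization of the polynomial $z_1z_2|r|^2$, $r$ is a monomial if $a=0$. Otherwise it is proportional to $z_1-az_2$ or $z_2-\bar az_1$ in the first case, and to $z_1z_2-a$ or $1-\bar az_1z_2$ in the second. The formula holds for each of these. ∎

**Lemma 3.** *Let $f$ be a trivariate totally Cauchy density whose $(1,2)$ and $(1,3)$ marginals are $P_{\rho_{12}}(z_1\bar z_2)$ and $P_{\rho_{13}}(z_1\bar z_3)$, with $\rho_{12},\rho_{13}\in(0,1)$. Then there are distinct $\lambda_j=e^{t_j}$ and $|\alpha|<1$ such that every pair has density $c_{(t_j,t_k)}$ and, with $p$ as in (7),*
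$$f\propto|p+\alpha\tilde p|^{-2}.$$
*Moreover, for $\{j,k,l\}=\{1,2,3\}$,*
$$\gamma_{jk|l}=\pm\left|\frac{\rho_{jk}-\alpha z_l}{1-\rho_{jk}\alpha z_l}\right|,\tag{S2}$$
*with the minus sign exactly when $t_l$ lies between $t_j$ and $t_k$.*

*Proof.* Regard $Q=1/f$ and the reciprocals $Q_{jk}$ of the bivariate marginals as Laurent polynomials.

*Step 1: factorization.* No angle is independent of the other two. Hence $F=z_1z_2z_3Q$ has degree exactly two in each $z_j$ and is not divisible by $z_j$. By the formula for the mean in §S5, its discriminant with respect to $z_j$ is $(z_kz_lQ_{kl})^2$. By Gauss's lemma, every irreducible factor of $F$ has degree at most one in each variable.

Since $\tilde F=F$, the operation $r\mapsto\tilde r$ permutes these factors up to constants. If a factor $r=Az_j+B$ with $A\not\equiv0$ were proportional to $\tilde r$, then $|A|=|B|$ on the torus. In that case $r$ would vanish somewhere on the torus, contrary to $Q>0$.

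The factors thus occur in pairs $r,\tilde r$, and each variable appears in exactly one pair. More than one pair would split the angles into independent groups. Therefore $Q=|q|^2$, where $q$ is irreducible and has degree one in each variable.

*Step 2: a common zero line.* Write $q=Az_3+B$. Integration over $z_3$ gives $|A|^2-|B|^2=\pm Q_{12}$, with a constant sign. So the resultant of $q$ and $\tilde q$ with respect to $z_3$ is $\pm z_1z_2Q_{12}$, and similarly for the other variables. We homogenize in each variable, so that $\infty$ is allowed as a root.

The polynomial $z_1z_2Q_{12}$ vanishes on the line $z_2=\rho_{12}z_1$. As $A$ and $B$ are coprime, at all but finitely many points of this line $q$ has a unique root $z_3=g(z_1)$, where $g$ is rational. This root is shared by $\tilde q$. The resultant with respect to $z_2$ then vanishes at $(z_1,g(z_1))$, and it is proportional to $(z_1-\rho_{13}z_3)(z_3-\rho_{13}z_1)$. Hence $g(z_1)=\rho_{13}^{\pm1}z_1$ for a fixed choice of sign.

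Put $\lambda=(1,\rho_{12},\rho_{13}^{\pm1})$. Both $q$ and $\tilde q$ vanish on the line spanned by $\lambda$. The third resultant shows that $Q_{23}$ vanishes when $z_3/z_2=\lambda_3/\lambda_2$. By Lemma 1, this forces $\lambda_2\ne\lambda_3$, and the $(2,3)$ marginal is $c_{(t_2,t_3)}$.

*Step 3: the form of $q$.* Because $\tilde q$ vanishes on the line spanned by $\lambda$, $q$ also vanishes on the line spanned by $(1/\lambda_j)$. Every homogeneous part of $q$ vanishes on both lines, so the parts of degrees zero and three are absent. Write the other parts as $\sum_ju_jz_j$ and $z_1z_2z_3\sum_jv_j/z_j$. Both $u$ and $v$ annihilate the linearly independent vectors $(\lambda_j)$ and $(1/\lambda_j)$, and so are multiples of $\phi$.

Thus $q=ap+b\tilde p$. A common rotation of the $z_j$ shows that $\tilde p/p$ takes every value of modulus one on the torus. Hence $|a|\ne|b|$. Exchanging $q$ and $\tilde q$ if necessary, we obtain $q\propto p+\alpha\tilde p$ with $|\alpha|<1$.

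*Step 4: partial coefficients.* Fix $z_3$ on the circle, and put $w=\alpha z_3$ and $\omega=(\lambda_1^2-\lambda_3^2)(\lambda_2^2-\lambda_3^2)$. Then
$$\phi_1\phi_2=-\omega\lambda_1\lambda_2,\qquad\phi_1^2+\phi_2^2-\phi_3^2=\omega(\lambda_1^2+\lambda_2^2).$$
Apply Lemma 2 with $r_{00}=\phi_3z_3$, $r_{10}=\phi_1+\phi_2w$, $r_{01}=\phi_2+\phi_1w$ and $r_{11}=\alpha\phi_3$. Its right-hand side becomes
$$\frac{|\omega|\,|\lambda_1-\lambda_2w|\,|\lambda_2-\lambda_1w|}{\omega\,(|\lambda_1-\lambda_2w|^2+|\lambda_2-\lambda_1w|^2)}.$$
This proves (S2) for $l=3$. The other cases follow by symmetry. ∎

Two consequences will be used. First, the pairwise distances determine $\lambda$ up to scaling and inversion, and hence determine $p$ up to a real factor. So $f=c_t$ if and only if $\alpha=0$. Second,
$$1-\gamma_{jk|l}^2=\frac{(1-\rho_{jk}^2)(1-|\alpha|^2)}{|1-\rho_{jk}\alpha z_l|^2},$$
so $|\gamma_{jk|l}|$ is constant in $z_l$ if and only if $\alpha=0$.

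Every $|\alpha|<1$ does occur, because replacing $p$ by $p+\alpha\tilde p$ multiplies each resultant by $1-|\alpha|^2$ and so leaves the normalized bivariate marginals unchanged. These are the examples mentioned after Theorem 6.

### S7 Proof of Theorem 5

Make the marginals uniform. By Lemma 1, rotations and reflections bring every dependent pair $(1,j)$ to the form $P_{\rho_{1j}}(z_1\bar z_j)$ with $0<\rho_{1j}<1$. Lemma 3 then shows that any two such indices $j,k$ have density $P_{\rho_{jk}}(z_j\bar z_k)$ with $0<\rho_{jk}<1$. As the index $1$ is arbitrary, dependence is transitive.

Lemma 3 also shows that $\gamma_{jk}\gamma_{kl}\gamma_{lj}>0$ in any totally Cauchy triple with no independent pair. Indeed this holds in the normalized form, and a reflection changes two of the three signs.

Restrict attention to the class of $1$, and put $\ell_{jk}=-\log\rho_{jk}$. By (S2), $\gamma_{jk|1}$ has a fixed sign $\epsilon_{jk}$ and vanishes for at most one value of $z_1$. Furthermore,
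$$\ell_{jk}=\ell_{1j}+\ell_{1k}\ \text{ if }\epsilon_{jk}=-1,\qquad \ell_{jk}=|\ell_{1j}-\ell_{1k}|\ \text{ if }\epsilon_{jk}=1.$$
Condition on a value of $z_1$ at which no $\gamma_{jk|1}$ vanishes. The conditional distribution is totally Cauchy, so $\epsilon_{jk}\epsilon_{kl}\epsilon_{lj}=1$ for every triple. Hence $\epsilon_{jk}=\epsilon_j\epsilon_k$ for some signs $\epsilon_j$. Taking $t_1=0$ and $t_j=\epsilon_j\ell_{1j}$ gives $\ell_{jk}=|t_j-t_k|$. ∎

### S8 Proof of Theorem 6

Theorems 2 and 3 show that (a) implies (c). Under (c), Theorem 3 and Corollary 1 give $|\gamma_{jk|S}|=|\gamma_{jk|S\setminus\{l\}}|$ for $l\in S$. Hence $|\gamma_{jk|S}|=|\gamma_{jk}|$, which gives (b).

Assume (b). By Theorem 5 we may suppose that every pair has density $c_{(t_j,t_k)}$. Suppose that some marginal $f_T$ differs from $c_{t_T}$, and choose $T$ of smallest size. Write $T=R\cup\{j,k,l\}$. Since $f_R=c_{t_R}$, there is a value $\theta_R$ at which the two conditional densities of $(\Theta_j,\Theta_k,\Theta_l)$ differ.

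Condition on this value and apply the maps $M_{m|R}$, $m\notin R$, of Theorem 2. The resulting distribution is totally Cauchy. By the minimality of $T$, each of its pairs $(m,m')$ has density $c_{(t_m,t_{m'})}$. The triple $(j,k,l)$, however, does not have density $c_{(t_j,t_k,t_l)}$. By Lemma 3, its parameter $\alpha$ is nonzero. Thus $|\gamma_{jk|R\cup\{l\}}|$ depends on $\theta_l$, which contradicts (b). ∎

### S9 Proof of Theorem 7

Suppose that the conclusion fails. The conditioning argument of §S8 gives a consistent totally Cauchy family, indexed by $\mathbb R$ with a finite set $R$ removed, whose pairs have densities $c_{(s,t)}$ and in which some triple has $\alpha\ne0$. Fix an element $l$ of this triple and put $I=\mathbb R\setminus(R\cup\{l\})$.

For distinct $s,t\in I$, let $\alpha_{st}$ be the parameter of the triple $\{s,t,l\}$, and let $m_{st}(z)=|\gamma_{st|l}|$ at $z_l=z$. Writing $\rho=e^{-|s-t|}$ and $\alpha=\alpha_{st}$, (S2) gives
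$$m_{st}(z)^2=\frac{(\rho-\alpha z)(\rho z-\bar\alpha)}{(1-\rho\alpha z)(z-\rho\bar\alpha)}.$$

Take three points of $I$. For all but finitely many $z$ on the circle, Theorem 5 applied conditionally on $z_l=z$ shows that one of their three functions $m$ is the product of the other two. Some labelling $r,s,t$ works for infinitely many $z$, and therefore
$$m_{rt}^2=m_{rs}^2\,m_{st}^2\quad\text{as rational functions.}\tag{S3}$$

If $\alpha_{st}\ne0$, put $a=-\log|\alpha_{st}|$ and $\ell=|s-t|$. The quantity $\big|\log|z|\big|$ equals $|a-\ell|$ at both zeros of $m_{st}^2$, and equals $a+\ell$ at both poles. Define
$$E_{st}=\{|a-\ell|,\ a+\ell\},\qquad \nu_{st}=[\,|a-\ell|\,]-[\,a+\ell\,],$$
where $[x]$ is the unit mass at $x$. By Jensen's formula, the mean of $\log m_{st}$ over the circle is
$$-\min(a,\ell)=\tfrac12\int x\,d\nu_{st}<0.$$
If $\alpha_{st}=0$, set $\nu_{st}=0$; in that case $m_{st}$ is a constant less than one. Comparing zeros and poles in (S3) gives $\nu_{rt}=\nu_{rs}+\nu_{st}$.

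We claim that the three parameters are all zero or all nonzero.

- If exactly one is nonzero, the identity for $\nu$ fails.
- If only $\alpha_{rt}$ vanishes, then $\nu_{rs}+\nu_{st}=0$, although both terms have negative first moment.
- If only $\alpha_{rs}$ vanishes, then $\nu_{rt}=\nu_{st}$. So $\log m_{rt}$ and $\log m_{st}$ have the same mean, which contradicts (S3) and $m_{rs}<1$. The case of $\alpha_{st}$ is the same.

Since one parameter is nonzero, it follows that $\alpha_{st}\neq0$ for all distinct $s,t\in I$. The identity for $\nu$ now shows that $E_{rs}$, $E_{st}$ and $E_{rt}$ are the three two-element subsets of a three-element set.

For fixed $s$, the sets $E_{st}$ form an infinite family of distinct, pairwise intersecting two-element sets. They therefore have a common element $y(s)$. If $y(s)=y(t)$ for some $s\ne t$, then $E_{st}$, $E_{rs}$ and $E_{rt}$ would share an element, which is impossible. Hence $y$ is injective on $I$, and $E_{st}=\{y(s),y(t)\}$. By the definition of $E_{st}$,
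$$|y(s)-y(t)|=2\min(a,\ell)\le2|s-t|\le2\max(a,\ell)=y(s)+y(t).$$
So $y$ extends to a continuous function on $\mathbb R$ that tends to $+\infty$ at both ends. Such a function takes every sufficiently large value at least twice. As $I$ omits only finitely many points, this contradicts injectivity. ∎
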